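\documentclass[12pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\numberwithin{equation}{section}

\newcommand{\topic}[1]{\medskip\noindent{\bf #1}\ \nopagebreak}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\G}{GL^+(2,\bR)}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\spn}{span}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\begin{document}

\title[Four directions and finiteness in rank 1]{Four parabolic directions and finiteness of Teichm\"uller curves in rank 1}
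\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Lanneau, Nguyen and Wright that only finitely many Teichm\"uller curves lie in a given non-arithmetic rank 1 orbit closure. After the usual reduction by the theorem of Eskin--Mirzakhani--Mohammadi, the proof consists of applying one field automorphism to the formula for the area in four cylinder directions.
\end{abstract}

\maketitle
\thispagestyle{empty}

\section{Introduction}\label{S:intro}

\subsection{Motivation and results}
Ever since Veech found closed $\G$ orbits of translation surfaces that do not come from tori \cite{V}, it has been a basic problem to decide where infinitely many of them can occur. Lanneau, Nguyen and Wright settled this problem inside orbit closures of rank 1 \cite[Theorem 1.1]{LNW}.

\begin{thm}[Lanneau--Nguyen--Wright]\label{T:fin}
The number of closed orbits in a non-arithmetic rank 1 orbit closure is finite.
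\end{thm}

Their proof embeds a Veech group as a Zariski dense subgroup of $SL(2,\bR)^d$ and applies the theorem of Eskin--Mozes--Oh on uniform escape from subvarieties \cite{EMO}. We replace this with a direct computation, which needs no algebraic groups and no information about trace fields or fields of definition. The second theorem of \cite{LNW} comes out at the same time.

\begin{thm}[Lanneau--Nguyen--Wright]\label{T:CP}
A completely parabolic surface that lies in a rank 1 orbit closure has a closed orbit.
\end{thm}

\subsection{Terminology}
Orbits are always $\G$ orbits. Using $GL(2,\bR)$ instead would not affect the theorems. Closed orbits are also called Teichm\"uller curves, and their points are called Veech surfaces. A cylinder of height $h$ and circumference $c$ has modulus $h/c$.

\begin{defn}
A direction on a translation surface is \emph{periodic} if the closures of the cylinders in that direction cover the surface. It is \emph{parabolic} if, in addition, their moduli have rational ratios. The surface is \emph{completely parabolic} if the direction of each of its cylinders is parabolic.
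\end{defn}

By theorems of Smillie and Veech, a surface with closed orbit is completely parabolic \cite{SW, V}.

\begin{defn}
A translation surface is a \emph{torus cover} if its absolute periods form a lattice in $\bC$, and is \emph{square-tiled} if its relative periods do. A rank 1 orbit closure is \emph{arithmetic} if all of its surfaces are torus covers.
\end{defn}

Square-tiled surfaces have closed orbits \cite{GJ}. Rank is defined in Section~\ref{SS:rank}. In rank 1, being arithmetic is the same as having field of definition $\bQ$ \cite{Wfield}.

Let $\Sigma\neq\emptyset$ be the set of zeros and marked points of $(X,\omega)$, and let $p\colon H^1(X,\Sigma;\bR)\to H^1(X;\bR)$ be the natural map. For small $x,y\in\ker(p)$, the \emph{rel deformation} $(X,\omega)+x+iy$ is the nearby surface with period coordinates $[\omega]+x+iy$.

\subsection{Outline of proof}
Everything follows from a local statement in which no orbit closure appears.

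\begin{thm}\label{T:local}
Suppose that $(X,\omega)$ is not a torus cover, and let $W$ be a nonzero subspace of $\ker(p)$. Then the pairs $(x,y)$ for which $(X,\omega)+x+iy$ is completely parabolic are not dense in any neighborhood of $0$ in $W\times W$.
\end{thm}

The proof is in Section~\ref{S:proof}. A field automorphism $\sigma$ of $\bC$ is usually very discontinuous. However, it multiplies all the moduli in a parabolic direction by the same factor, and the area determines this factor. As a result, $\sigma$ agrees with a smooth map on the relative periods of nearby completely parabolic surfaces. If these surfaces were dense, then cylinders of slopes $\infty$, $0$, $1$ and $\lambda$ would give an identity $F(\lambda x)=\sigma(\lambda)F(x)$, where $F$ has nonzero derivative at $0$. This forces $\sigma(\lambda)=\lambda$ for every $\sigma$, whereas $\lambda$ can be chosen irrational.

The passage from this local statement to finiteness is the one in \cite{LNW}. It uses our only deep input \cite{EM, EMM}.

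\begin{thm}[Eskin--Mirzakhani--Mohammadi]\label{T:EMM}
Orbit closures are affine invariant submanifolds, and each closed invariant set in a stratum is the union of finitely many of them.
\end{thm}

\begin{proof}[Proof of Theorems~\ref{T:fin} and~\ref{T:CP}, assuming Theorem~\ref{T:local}]
Let $\cN$ be a non-arithmetic rank 1 orbit closure. It contains no torus cover, by Corollary~\ref{C:rank1}. Let $\cP$ be the set of completely parabolic surfaces in $\cN$. This set is invariant and contains all the closed orbits in $\cN$. By Theorem~\ref{T:EMM}, its closure $\overline{\cP}$ is a finite union of affine invariant submanifolds. We show that they all have complex dimension 2. Each is then a closed orbit by Corollary~\ref{C:rank1}, and both theorems follow for $\cN$.

Take one of largest dimension, and let $T\otimes\bC$ be one of its sheets (local linear pieces) at a point $(X,\omega)$. Near this point $\overline{\cP}$ is a finite union of sheets, and the others meet $T\otimes\bC$ in proper subspaces. So $\cP$ is dense in $T\otimes\bC$ near $(X,\omega)$. The set $\cN$ is also locally a finite union of sheets. One of them must contain $T\otimes\bC$, so $\dim p(T)\le 2$.

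Put $W=T\cap\ker(p)$. By Lemma~\ref{L:product} and the invariance of $\cP$, the pairs $(x,y)$ with $(X,\omega)+x+iy\in\cP$ are dense near $0$ in $W\times W$. Theorem~\ref{T:local} gives $W=0$, so $\dim T=2$.

There remains the arithmetic case of Theorem~\ref{T:CP}. A completely parabolic torus cover is square-tiled by Lemma~\ref{L:slopes}, so its orbit is closed.
\end{proof}

\subsection{Context}
We describe the closest earlier work and what is borrowed from it.

\topic{Finiteness in rank 1.}
Theorem~\ref{T:fin} was proved by McMullen for the eigenform loci in genus 2 \cite{Mc}, and by Lanneau--Nguyen for certain Prym eigenform loci in genus 3 \cite{LN}. In those cases the field is quadratic and there is one rel parameter. The strategy of proving finiteness by ruling out density comes from these papers and from Matheus--Wright \cite{MW}. The idea of confronting the rationality conditions from several periodic directions, with the help of Galois conjugation, also goes back to \cite{Mc, LN}.

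The general proof in \cite{LNW} fixes a small rel deformation $v$ and searches the Veech group for an element $g$ such that a ratio of moduli becomes irrational at $gv$. The element must be bounded independently of $v$, which is why escape from subvarieties is needed. We fix four directions in advance and let $v$ vary, so no question of uniformity arises. With Lemma~\ref{L:product}, Theorem~\ref{T:local} recovers the non-density statement \cite[Theorem 1.6]{LNW}.

\topic{Finiteness in general.}
Finiteness theorems for orbit closures of all ranks were later proved by Eskin--Filip--Wright, who computed the algebraic hull of the Kontsevich--Zorich cocycle \cite{EFW}. Baldi--Urbanik gave an effective approach through atypical intersections \cite{BU}. These results reach much further than Theorem~\ref{T:fin}, and use Hodge theory on top of Theorem~\ref{T:EMM}.

\topic{Completely parabolic surfaces.}
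Gottlieb Fenves recently removed the rank hypothesis from Theorem~\ref{T:CP} \cite{GF}. That proof also conjugates the formula for the area in a parabolic direction, in order to show that a single completely parabolic surface has finitely many cylinder areas. The count depends on the denominators of the relative periods, and Theorem~\ref{T:fin} is not addressed there. In Lemma~\ref{L:conj} we use the same formula to see how the conjugates change when the surface moves.

\topic{Marked points.}
For a Veech surface with one moving marked point, Theorem~\ref{T:fin} becomes the finiteness of periodic points, due to Gutkin--Hubert--Schmidt and M\"oller \cite{GHS, Mo}. In that setting Lemma~\ref{L:conj} corresponds to the fact that a periodic point divides the height of each cylinder rationally. That fact is used in several directions at once to locate periodic points in \cite{Ap, ASZ}.

\section{Background}\label{S:background}

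The material in this section is standard, and \cite{Wsurvey} is a general reference. As usual we pass to a finite cover of the stratum that is a manifold. A neighborhood of $(X,\omega)$ is then identified with a neighborhood of $[\omega]$ in $H^1(X,\Sigma;\bC)$, and curves on nearby surfaces are identified with curves on $X$. The group $\G$ acts linearly on real and imaginary parts. Thus, for $g=\mat abcd$ and sufficiently small $x,y\in\ker(p)$,
\begin{equation}\label{E:action}
g\bigl((X,\omega)+x+iy\bigr)=g(X,\omega)+(ax+by)+i(cx+dy).
\end{equation}

\subsection{Affine invariant submanifolds of rank 1}\label{SS:rank}
An \emph{affine invariant submanifold} is an invariant set that is the image of a proper immersion of a connected manifold, each point of which has a neighborhood mapping onto an open subset of $T\otimes\bC$ for some subspace $T\subset H^1(X,\Sigma;\bR)$. We call these local pieces \emph{sheets}. By properness, the image is closed, and near each of its points it is a finite union of sheets.

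It has \emph{rank 1} if $\dim p(T)=2$. By \cite{Wcyl} this is equivalent to asking that all cylinder directions on all of its surfaces be periodic, but we will not use that description.

\begin{lem}\label{L:product}
Let $T\otimes\bC$ be a sheet through $(X,\omega)$ with $\dim p(T)\le2$, and let $W=T\cap\ker(p)$. Then $\dim T=2+\dim W$, and
\[
(g,x,y)\mapsto g\bigl((X,\omega)+x+iy\bigr)
\]
is a homeomorphism from a neighborhood of $(\Id,0,0)$ in $\G\times W\times W$ to a neighborhood of $(X,\omega)$ in the sheet.
\end{lem}

\begin{proof}
The classes $\Re[\omega]$ and $\Im[\omega]$ lie in $T$. Their images under $p$ are independent, since their cup product is the area. So $T=\spn(\Re[\omega],\Im[\omega])\oplus W$. Hence a class in $T\otimes\bC$ near $[\omega]$ can be written, uniquely and continuously, as $g[\omega]+v=g([\omega]+g^{-1}v)$ with $g$ near $\Id$ and $v\in W\otimes\bC$ small.
\end{proof}

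\begin{cor}\label{C:rank1}
An affine invariant submanifold of complex dimension 2 is a closed orbit. In one of rank 1, either every surface is a torus cover or none is.
\end{cor}

\begin{proof}
In the first case $W=0$, so the orbit is locally constant. In the second, the group of absolute periods is locally constant up to $\G$. Both claims follow by connectedness.
\end{proof}

\subsection{Cylinders}\label{SS:cyl}
Cylinders are taken to be maximal in $X\setminus\Sigma$. Every translation surface has cylinders in a dense set of directions \cite{Masur}. The number of cylinders in one direction is at most the number of outgoing separatrices in that direction, which depends only on the stratum.

A cylinder persists on all nearby surfaces, with the same core curve up to homotopy in $X\setminus\Sigma$, and distinct cylinders remain distinct. A small rel deformation does not change absolute periods. It therefore preserves the direction and circumference of the cylinder, as well as the area of the surface.

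Suppose that the horizontal direction is periodic, with cylinders of heights $h_j$ and core curves $\gamma_j$ oriented to the right. Then
\begin{equation}\label{E:heights}
\Im\int_\delta\omega=\sum_j\langle\gamma_j,\delta\rangle\,h_j
\qquad\text{for all }\delta\in H_1(X,\Sigma;\bZ),
\end{equation}
where $\langle\gamma_j,\delta\rangle\in\bZ$ is the intersection number. Indeed, let $\delta_j$ be a saddle connection that crosses the $j$th cylinder from bottom to top and enters no other. The formula is clear for the $\delta_j$ and for horizontal saddle connections, and together these generate $H_1(X,\Sigma;\bZ)$.

\subsection{The Thurston--Veech construction}
The following lemma is a form of the construction in \cite{Th, V}.

\begin{lem}\label{L:slopes}
Let $(X,\omega)$ be completely parabolic. If it is not a torus cover, then some surface in its orbit has cylinders of slopes $\infty$, $0$, $1$ and $\lambda$, with $\lambda$ irrational. If it is a torus cover, then it is square-tiled.
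\end{lem}

\begin{proof}
Move two cylinder directions to the horizontal and the vertical, and stretch vertically so that the horizontal moduli $m_j$ are integers. Choose $\lambda>0$ so that the vertical moduli $m'_k$ satisfy $\lambda m'_k\in\bZ$. Then $\mat1101$ and $\mat10\lambda1$ are the derivatives of affine multitwists. The first takes vertical cylinders to cylinders of slope $1$, and the second takes horizontal cylinders to cylinders of slope $\lambda$.

Suppose that $\lambda$ is rational, so that all the $m_j$ and $m'_k$ are rational. Let $E_{jk}$ be the number of times the $j$th horizontal cylinder crosses the $k$th vertical one. The heights $h_j$ and $h'_k$ of these cylinders satisfy
\[
h_j=m_j\sum_kE_{jk}h'_k,\qquad h'_k=m'_k\sum_jE_{jk}h_j,
\]
because the sums are the circumferences. So $(h,h')$ is a positive fixed vector of a non-negative rational matrix, which is irreducible since $X$ is connected. By the Perron--Frobenius theorem the fixed space is a line, and this line is rational. Hence all the heights are integer multiples of one number. By \eqref{E:heights} and its vertical analogue, the surface is square-tiled, and in particular a torus cover. This proves the first claim.

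If a lattice has vectors of slopes $\infty$, $0$ and $1$, then all of its finite slopes are rational. So $\lambda$ is rational for a torus cover, and the second claim follows too.
\end{proof}

\section{Proof of Theorem~\ref{T:local}}\label{S:proof}

We first look at one direction. The point of the next lemma is that the right side of \eqref{E:conj} is smooth near $y=0$ and does not involve $x$.

\begin{lem}\label{L:conj}
Suppose that the horizontal direction of $(X,\omega)$ is parabolic with $n$ cylinders. Let $\sigma$ be a field automorphism of $\bC$, and let $\delta\in H_1(X,\Sigma;\bZ)$. There are an $\bR$-linear function $L$ and an $\bR$-affine function $D$ from $\ker(p)$ to $\bC$, with $D(0)\ne0$, such that
\begin{equation}\label{E:conj}
\sigma\bigl(y(\delta)\bigr)=\frac{L(y)}{D(y)}
\end{equation}
for all sufficiently small $x,y\in\ker(p)$ for which the horizontal direction of $(X,\omega)+x+iy$ is again parabolic with $n$ cylinders.
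\end{lem}

\begin{proof}
Let $(x,y)$ be such a pair, and note that $(0,0)$ is one. The $n$ horizontal cylinders of $(X,\omega)$ persist with the same circumferences $c_j$, and by hypothesis there are no others. Applying \eqref{E:heights} to $\delta_j$ on the deformed surface shows that their heights and moduli there are the values of the affine functions
\[
h_j(y)=h_j+y(\delta_j),\qquad m_j(y)=h_j(y)/c_j.
\]

The moduli have rational ratios, so the number $\kappa=\sigma(m_j(y))/m_j(y)$ does not depend on $j$. The area $A$ is unchanged by the deformation. Applying $\sigma$ to $A=\sum_jm_j(y)c_j^2$ gives
\[
\sigma(A)=\kappa D(y),\qquad\text{where}\quad D(y)=\sum_jm_j(y)\,\sigma(c_j)^2.
\]
Thus $D(y)\neq0$, and in particular $D(0)\ne0$. Solving for $\kappa$, we get
\[
\sigma\bigl(h_j(y)\bigr)=\kappa\,m_j(y)\,\sigma(c_j)=\frac{\sigma(Ac_j)\,m_j(y)}{D(y)}.
\]

By \eqref{E:heights} on the two surfaces, $y(\delta)=\sum_j\langle\gamma_j,\delta\rangle\,(h_j(y)-h_j)$. So \eqref{E:conj} holds with the affine function
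\[
L(y)=\sum_j\langle\gamma_j,\delta\rangle\bigl(\sigma(Ac_j)\,m_j(y)-\sigma(h_j)\,D(y)\bigr).
\]
Taking $(x,y)=(0,0)$ in \eqref{E:conj} shows that $L(0)=0$, so $L$ is linear.
\end{proof}

\begin{proof}[Conclusion of the proof of Theorem~\ref{T:local}]
Let $U$ be a small open neighborhood of $0$ in $W\times W$, and let $S$ be the set of $(x,y)\in U$ for which $(X,\omega)+x+iy$ is completely parabolic. Suppose that $S$ is dense in $U$. This assumption and the hypotheses of the theorem survive if we move the base point within $U$. By \eqref{E:action} they also survive if we apply an element of $\G$.

So we may assume that $(X,\omega)$ is completely parabolic and, by Lemma~\ref{L:slopes}, that it has cylinders of slopes $\infty$, $0$, $1$ and $\lambda\notin\bQ$. Shrink $U$ so that these four cylinders persist throughout $U$. The four directions are then parabolic at every point of $S$.

Next, as in \cite{Wcyl}, we maximize the number of cylinders. Move the base point to a point of $S$ where the total number of cylinders in the four directions is largest. Since cylinders persist, none of the four counts can drop nearby. Hence each of them is constant on $S$ near $0$.

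The fixed field of $\operatorname{Aut}(\bC)$ is $\bQ$, so there is an automorphism $\sigma$ with $\sigma(\lambda)\ne\lambda$. Since $W\neq 0$, there is a class $\delta\in H_1(X,\Sigma;\bZ)$ such that $y\mapsto y(\delta)$ is not identically zero on $W$. Apply Lemma~\ref{L:conj} to the images of $(X,\omega)$ under $\mat0{-1}10$ and under $\mat10{-s}1$ for $s=0,1,\lambda$. These matrices make the four directions horizontal. In view of \eqref{E:action}, we obtain functions $F_\infty,F_0,F_1,F_\lambda$ such that, for all $(x,y)\in S$ near $0$,
\[
\sigma\bigl(x(\delta)\bigr)=F_\infty(x),\qquad
\sigma\bigl(y(\delta)-s\,x(\delta)\bigr)=F_s(y-sx)\quad(s=0,1,\lambda).
\]
Each has the form $L/D$, so it is smooth near $0$ and vanishes at $0$.

Since $\sigma$ respects sums and products,
\[
F_s(y-sx)=F_0(y)-\sigma(s)F_\infty(x)\qquad(s=1,\lambda)
\]
for all $(x,y)\in S$ near $0$. Both sides are continuous and $S$ is dense, so this holds for \emph{all} small $x,y\in W$. Setting $y=sx$ gives $F_0(sx)=\sigma(s)F_\infty(x)$. The case $s=1$ says that $F_0(x)=F_\infty(x)$, and the case $s=\lambda$ then reads
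\[
F_0(\lambda x)=\sigma(\lambda)F_0(x)\qquad\text{for all small }x\in W.
\]

Write $F_0=L/D$. Its derivative at $0$ is $L/D(0)$, so differentiating gives $\lambda L=\sigma(\lambda)L$ on $W$. As $\sigma(\lambda)\ne\lambda$, the function $L$ vanishes on $W$. Therefore $\sigma(y(\delta))=0$, and so $y(\delta)=0$, for all $(x,y)\in S$ near $0$. By the choice of $\delta$, this confines $S$ near $0$ to a hyperplane of $W\times W$, which contradicts its density.
\end{proof}

\begin{rem}
One may think of $\sigma$ as a Galois conjugation of the trace field. Because it is defined on all of $\bC$, we never have to check that periods lie in that field. Because $D(0)\neq0$ follows from $\sigma(A)\ne0$, we do not need the field to be totally real.
\end{rem}

\begin{thebibliography}{EMM15}

\bibitem[Api20]{Ap}
Paul Apisa, \emph{$GL_2\mathbb{R}$-invariant measures in marked strata: generic marked points, Earle--Kra for strata, and illumination}, Geom. Topol. \textbf{24} (2020), no.~1, 373--408.

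\bibitem[ASZ]{ASZ}
Paul Apisa, Rafael~M. Saavedra, and Christopher Zhang, \emph{Periodic points on the regular and double $n$-gon surfaces}, arXiv:2011.02668 (2020).

\bibitem[BU]{BU}
Gregorio Baldi and David Urbanik, \emph{Effective atypical intersections and applications to orbit closures}, arXiv:2406.16628 (2024).

\bibitem[EFW18]{EFW}
Alex Eskin, Simion Filip, and Alex Wright, \emph{The algebraic hull of the Kontsevich--Zorich cocycle}, Ann. of Math. (2) \textbf{188} (2018), no.~1, 281--313.

\bibitem[EM18]{EM}
Alex Eskin and Maryam Mirzakhani, \emph{Invariant and stationary measures for the $SL(2,\mathbb{R})$ action on moduli space}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{127} (2018), 95--324.

\bibitem[EMM15]{EMM}
Alex Eskin, Maryam Mirzakhani, and Amir Mohammadi, \emph{Isolation, equidistribution, and orbit closures for the $SL(2,\mathbb{R})$ action on moduli space}, Ann. of Math. (2) \textbf{182} (2015), no.~2, 673--721.

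\bibitem[EMO05]{EMO}
Alex Eskin, Shahar Mozes, and Hee Oh, \emph{On uniform exponential growth for linear groups}, Invent. Math. \textbf{160} (2005), no.~1, 1--30.

\bibitem[GF]{GF}
Inbo Gottlieb~Fenves, \emph{Completely parabolic surfaces are Veech}, arXiv:2610.20566 (2026).

\bibitem[GHS03]{GHS}
Eugene Gutkin, Pascal Hubert, and Thomas~A. Schmidt, \emph{Affine diffeomorphisms of translation surfaces: periodic points, Fuchsian groups, and arithmeticity}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{36} (2003), no.~6, 847--866.

\bibitem[GJ00]{GJ}
Eugene Gutkin and Chris Judge, \emph{Affine mappings of translation surfaces: geometry and arithmetic}, Duke Math. J. \textbf{103} (2000), no.~2, 191--213.

\bibitem[LN16]{LN}
Erwan Lanneau and Duc-Manh Nguyen, \emph{$GL^+(2,\mathbb{R})$-orbits in Prym eigenform loci}, Geom. Topol. \textbf{20} (2016), no.~3, 1359--1426.

\bibitem[LNW17]{LNW}
Erwan Lanneau, Duc-Manh Nguyen, and Alex Wright, \emph{Finiteness of Teichm\"uller curves in non-arithmetic rank 1 orbit closures}, Amer. J. Math. \textbf{139} (2017), no.~6, 1449--1463.

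\bibitem[Mas86]{Masur}
Howard Masur, \emph{Closed trajectories for quadratic differentials with an application to billiards}, Duke Math. J. \textbf{53} (1986), no.~2, 307--314.

\bibitem[McM05]{Mc}
Curtis~T. McMullen, \emph{Teichm\"uller curves in genus two: the decagon and beyond}, J. Reine Angew. Math. \textbf{582} (2005), 173--199.

\bibitem[M\"ol06]{Mo}
Martin M\"oller, \emph{Periodic points on Veech surfaces and the Mordell--Weil group over a Teichm\"uller curve}, Invent. Math. \textbf{165} (2006), no.~3, 633--649.

\bibitem[MW15]{MW}
Carlos Matheus and Alex Wright, \emph{Hodge--Teichm\"uller planes and finiteness results for Teichm\"uller curves}, Duke Math. J. \textbf{164} (2015), no.~6, 1041--1077.

\bibitem[SW04]{SW}
John Smillie and Barak Weiss, \emph{Minimal sets for flows on moduli space}, Israel J. Math. \textbf{142} (2004), 249--260.

\bibitem[Thu88]{Th}
William~P. Thurston, \emph{On the geometry and dynamics of diffeomorphisms of surfaces}, Bull. Amer. Math. Soc. (N.S.) \textbf{19} (1988), no.~2, 417--431.

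\bibitem[Vee89]{V}
William~A. Veech, \emph{Teichm\"uller curves in moduli space, Eisenstein series and an application to triangular billiards}, Invent. Math. \textbf{97} (1989), no.~3, 553--583.

\bibitem[Wri14]{Wfield}
Alex Wright, \emph{The field of definition of affine invariant submanifolds of the moduli space of abelian differentials}, Geom. Topol. \textbf{18} (2014), no.~3, 1323--1341.

\bibitem[Wri15a]{Wcyl}
Alex Wright, \emph{Cylinder deformations in orbit closures of translation surfaces}, Geom. Topol. \textbf{19} (2015), no.~1, 413--438.

\bibitem[Wri15b]{Wsurvey}
Alex Wright, \emph{Translation surfaces and their orbit closures: an introduction for a broad audience}, EMS Surv. Math. Sci. \textbf{2} (2015), no.~1, 63--108.

\end{thebibliography}

\end{document}
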